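\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newtheorem{notation}[lem]{Notation}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\mc}{\mathcal}
\newcommand{\hB}{\widehat B}
\newcommand{\vn}{\varnothing}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Homological finiteness of structure monoids]{Homological finiteness for all finite set-theoretic solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16T25, 20M50; Secondary: 16S37, 20F36, 20M25}
\keywords{Yang--Baxter equation, degenerate solution, structure monoid, structure algebra, type $\FP_\infty$, braid group.}

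\begin{document}

\begin{abstract}
It is shown that the structure monoid $M(X,r)$ of every finite set-theoretic solution $(X,r)$ of the Yang--Baxter equation is of type $\FP_\infty$. More precisely, the structure algebra $K[M(X,r)]$ has a resolution by finitely generated free bimodules, and the $i$-th homology of the braid monoids with coefficients in the words on $X$ is a module of type $\FP_\infty$ over this algebra. The solution may be degenerate and non-bijective, so the algebra is in general not Noetherian. The place of the Noetherian property is taken by a Hilbert basis theorem for functors on the category of braid orbits, valid for all finite solutions. To prove it, it is shown that in any sequence of such orbits, after passing to a subsequence, all but boundedly many strands behave as the elements of a finite rack.
\end{abstract}

\maketitle

\section{Introduction}

A set-theoretic solution of the Yang--Baxter equation, or briefly a solution, is a set $X$ with a map $r\colon X\times X\to X\times X$ such that
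\[(r\times{\id})({\id}\times r)(r\times{\id})=({\id}\times r)(r\times{\id})({\id}\times r).\]
The study of such maps was proposed by Drinfeld \cite{Dri}. One writes $r(x,y)=(\lambda_x(y),\rho_y(x))$ and calls the solution left non-degenerate if all $\lambda_x$ are bijective, and non-degenerate if all $\rho_y$ are bijective as well. Its structure monoid is
\[M(X,r)=\langle X\mid xy=\lambda_x(y)\rho_y(x)\text{ for }x,y\in X\rangle,\]
and the quadratic algebra $K[M(X,r)]$ is its structure algebra.

Since the work of Gateva-Ivanova and Van den Bergh \cite{GVdB} and of Etingof, Schedler and Soloviev \cite{ESS}, a central question has been which finiteness properties the Yang--Baxter equation forces on these objects when $X$ is finite. For involutive non-degenerate solutions the algebra is Noetherian, Koszul and of finite global dimension \cite{GVdB}. It remains Noetherian for bijective non-degenerate solutions \cite{JKV}, and left Noetherian for left non-degenerate ones \cite{CJKV}. These results depend on non-degeneracy. Already the solution $r=\id$ gives a free algebra.

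Colazzo, Jespers, Kubat, Van Antwerpen and Verwimp \cite{CJKVV} described the finite left non-degenerate solutions with $r^2=r$ and their algebras, and asked whether these algebras have finite Gr\"obner bases. Gateva-Ivanova and Majid \cite{GIM} showed that they do. For arbitrary idempotent solutions there are quadratic normal forms and small complexes computing the homology, by Dehornoy and Guiraud \cite{DG} and Lebed \cite{Leb17}. The main homological consequence of a finite Gr\"obner basis is the property $\FP_\infty$, that is, the existence of a resolution of the trivial module by finitely generated free modules \cite{Anick}. Unlike the Noetherian property, it is compatible with free subalgebras. It does not follow from finite presentability \cite{Sq87}, not even for monoids defined by an idempotent or involutive map $r$ (Example~\ref{example}).

In this paper we prove that the Yang--Baxter equation alone implies it: \emph{the structure monoid of every finite solution is of type $\FP_\infty$} (Theorem~\ref{main}). To our knowledge, this was available only for special classes of solutions, as a consequence of the Noetherian or the Koszul property. We obtain it as part of a stronger statement. The braid monoid $B_n^+$ acts on $X^n$, and the structure algebra is $\bigoplus_nH_0(B_n^+;K[X^n])$. We show that $\bigoplus_nH_i(B_n^+;K[X^n])$ is a finitely generated module over it, and even one of type $\FP_\infty$, for every $i$. If $X$ is a union of conjugacy classes in a finite group, this module is the homology of the Hurwitz spaces. Its finite generation is then the form of homological stability obtained by Ellenberg, Venkatesh and Westerland \cite{EVW}, under an additional hypothesis, and by Bianchi and Miller \cite{BM}.

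The main step is a Hilbert basis theorem that holds for every finite solution (Theorem~\ref{noetherian}). It concerns modules whose component at an element of $M(X,r)$ depends only on the isomorphism type of the corresponding braid orbit. For left non-degenerate solutions the braid action is described by the derived solution \cite{LYZ,Sol,LV}. That construction is not available in general, and we replace it by a limit of long words. The idea of studying a braid action through infinitely many indistinguishable strands appears, for operator algebras, in \cite{GK,CL}. Our use of long blocks of equal strands goes back to Conway and Parker (see \cite{FV}). The passage from a Noetherian property to finite generation of homology follows the scheme of \cite{EVW} and of Putman and Sam \cite{PS}.

Section~\ref{sec2} fixes the notation for braid actions and prepares a spectral sequence. In Section~\ref{sec3} we first construct the limit and show that it reproduces the given orbits exactly (Proposition~\ref{comparison}). We then deduce the Hilbert basis theorem, the finite generation of homology and the main theorem. We end with an example and a remark on what remains open.

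\section{Preliminaries}\label{sec2}

Throughout, $(X,r)$ is an arbitrary finite solution, $d=|X|$ and $M=M(X,r)$. The ring $K$ is a field or $\mathbb Z$. The algebra $R=K[M]$ is graded by length, $V=K[X]$ is its component of degree one, and $K$ is viewed as the module $R/R_{>0}$. By the graded Nakayama lemma, a non-negatively graded right $R$-module $P$ is of type $\FP_\infty$ if and only if each $\Tor_i^R(P,K)$ is finitely generated over $K$. We put $[n]=\{1,\dots,n\}$.

The generator $\sigma_i$ of $B_n^+$ acts on the left on words in $X^n$ by applying $r$ in positions $i$ and $i+1$. We refer to positions as strands. \emph{In $\sigma_i$ the strand moving to the left passes over the other one.} The braid group $B_n$ is obtained from $B_n^+$ by inverting the central element $\Delta_n^2$, the full twist. It is embedded in $B_{n'}$, for $n\le n'$, on the first $n$ strands.

Let $\varepsilon_n$ be the idempotent power of the map $\Delta_n^2$ on $X^n$, and let $Y_n$ be its image. This is the largest $B_n^+$-stable subset of $X^n$ on which all $\sigma_i$ act bijectively. We call its elements \emph{recurrent}. Thus $B_n$ acts on $Y_n$, and factors of recurrent words are recurrent. Two words are equal in $M$ exactly when their images under $\varepsilon_n$ lie in the same orbit. So the elements $w\in M$ of length $n$ correspond bijectively to the $B_n$-orbits $O_w\subseteq Y_n$. Moreover,
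\begin{equation}\label{eps}
\varepsilon_{n+m}(\varepsilon_n(\omega)\omega')=\varepsilon_{n+m}(\omega\omega')\qquad(\omega\in X^n,\ \omega'\in X^m),
\end{equation}
because $\varepsilon_n$ commutes with $\varepsilon_{n+m}$ and is bijective, hence the identity, on $Y_{n+m}$. The stabilizer of a point $\omega$ of a $B_n$-set is denoted by $\Gamma_\omega$.

For $I\subseteq[n]$ let $\pi_I$ be the braid that moves the strands of $I$, in their order, to the first $|I|$ positions, over the other strands. The \emph{restriction} $\omega_I$ of $\omega\in Y_n$ is the prefix of length $|I|$ of $\pi_I\omega$. \emph{Deleting} some strands means restricting to the others. Put $B_I=\pi_I^{-1}B_{|I|}\pi_I$. This group consists of the braids in which the strands of $I$ end in $I$ and lie above the other strands, which form the trivial braid. For an interval $I$ it is the usual braid group on these positions.

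\begin{lem}\label{restriction}
Let $\omega\in Y_n$ and $I\subseteq[n]$.
\begin{enumerate}
\item Suppose that in $\beta\in B_n$ the strands starting in $I$ lie above the others, end in $I'$ and form the braid $\bar\beta$. Then $(\beta\omega)_{I'}=\bar\beta\omega_I$.
\item A restriction of $\omega_I$ is the restriction of $\omega$ to the corresponding subset of $I$.
\item An element of $B_I$ fixes $\omega$ if and only if the corresponding element of $B_{|I|}$ fixes $\omega_I$.
\item At most $d^{\,n-|I|}$ elements of $Y_n$ have a given restriction to $I$.
\end{enumerate}
\begin{proof}
In (1), the braid $\pi_{I'}\beta\pi_I^{-1}$ is the product of $\bar\beta$ and a braid on the last $n-|I|$ strands. Part (2) follows by applying (1) to $\beta=\pi_I$ and a subset of $I$. Parts (3) and (4) hold because $\pi_I$ is bijective on $Y_n$ and $B_{|I|}$ changes only the first $|I|$ letters.
\end{proof}
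\end{lem}

We use this lemma constantly, mostly without reference. Let $c_m=\sigma_m\cdots\sigma_1$, the braid that moves the first strand under the next $m$ strands.

\begin{lem}\label{interchange}
Let $\omega\in Y_n$ and $J=\{i_0<\dots<i_m\}$, with $m\ge1$. If $c_m$ fixes $\omega_J$ and $I$ is disjoint from the interval $[i_0,i_m]$, then $\omega_{I\cup\{i_0\}}=\omega_{I\cup\{i_1\}}$.
\begin{proof}
After restricting to $I\cup J$, the set $J$ is an interval, and $c_m\in B_J$ fixes $\omega$. In this braid the strands of $I\cup\{i_1\}$ lie above the others, do not cross each other, and end in $I\cup\{i_0\}$.
\end{proof}
\end{lem}

We turn to homology. Given $p$ consecutive strands, let $\theta_j$ move the $j$-th of them to the first of these positions, over the others, and put $\partial=\sum_{j=1}^p(-1)^{j-1}\theta_j$. For a graded right $R$-module $P$ let $\mc K(P)$ be the braided complex (see \cite{Leb13,EVW}) with
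\[\mc K_p(P)=P\otimes V^{\otimes p}.\]
Its differential applies $\partial$ to $V^{\otimes p}$ and then multiplies the first letter into $P$. It squares to zero because the two orders of moving two strands to the front differ by $\sigma_1$. Note that $\mc K(R)$ is a complex of free left $R$-modules, that $H_0(\mc K(R))=K$, and that $\mc K(P)=P\otimes_R\mc K(R)$.

Let $\hB_m^+$ be the Artin monoid of type $\mathrm B$. It has the braid generators $\sigma_1,\dots,\sigma_{m-1}$ and, if $m\ge1$, a further generator $\sigma_0$, which commutes with $\sigma_i$ for $i\ge2$ and satisfies $(\sigma_0\sigma_1)^2=(\sigma_1\sigma_0)^2$. The group $\hB_m$ is obtained by inverting the central element $\nabla_m=(\sigma_0\cdots\sigma_{m-1})^m$. Since central localization is flat,
\begin{equation}\label{localization}
H_i(\hB_m^+;U)=H_i(\hB_m;U[\nabla_m^{-1}])\quad\text{and}\quad H_i(B_m^+;U)=H_i(B_m;U[\Delta_m^{-2}])
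\end{equation}
for left modules $U$ over the respective monoids.

\begin{lem}\label{spectral}
Let $(G_m)_{m\ge0}$ be one of the sequences $(B_m^+)$ and $(\hB_m^+)$, and let $U$ be a left $K[G_m]$-module. There is a spectral sequence with
\[E^1_{p,i}=H_i(G_{m-p};U)\quad(0\le p\le m)\qquad\text{and}\qquad E^\infty_{p,i}=0\quad(p+i<m),\]
whose first differential is induced, up to sign, by $\partial$ on the last $p$ strands.
\begin{proof}
Let $S$ be the set of generators of $G_m$ and $W$ its Coxeter group. By Squier's resolution \cite{Sq94} (see also \cite{DS}), $H_*(G_m;U)$ is the homology of the complex $C=\bigoplus_{J\subseteq S}Ue_J$, where $e_J$ has degree $|J|$ and
\[ue_J\mapsto\sum_{s\in J}\pm\sum_w(-1)^{\operatorname{length}(w)}(\tilde wu)\,e_{J\setminus\{s\}}.\]
Here $w$ runs over the minimal representatives of $W_{J\setminus\{s\}}\backslash W_J$, the element $\tilde w$ is the positive lift of $w$, and the sign is given by the position of $s$ in $J$.

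For $1\le p\le m$, say that $J$ has level $p$ if it contains $\sigma_{m-p+1},\dots,\sigma_{m-1}$ but not $\sigma_{m-p}$. The sets that have a level span a subcomplex $C'$, and $C/C'$ is zero or concentrated in degree $m$. Filter the mapping cone of $C'\to C$ by level, placing $C$ in level $0$. The graded piece of level $p$ is the complex for $G_{m-p}$, shifted by $p$. For $p\ge2$ the level drops by exactly one only when $\sigma_{m-p+1}$ is removed, and then the lifts $\tilde w$ are $\theta_1,\dots,\theta_p$. For $p=1$ the corresponding map is the inclusion in $C$. The cone has no homology below degree $m$.
\end{proof}
\end{lem}

\section{Main results}\label{sec3}

We begin by attaching to a sequence of orbits a limit object, in which almost every strand has a colour and strands of any colour can be inserted anywhere.

\begin{notation}\label{setup}
Up to Proposition~\ref{comparison} we fix $B_{n_j}$-orbits $O_j\subseteq Y_{n_j}$ with $n_j\to\infty$. A word \emph{occurs} in $O_j$ if it is a restriction of an element of $O_j$. Passing to a subsequence, we assume that each word occurs either in almost all $O_j$ or in only finitely many. Let $\mc L$ be the set of words of the first kind. It is closed under braids and restrictions and contains words of every length.
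\end{notation}

A \emph{tail} is a non-empty finite set $Q$ with a length preserving map $\Theta\colon Q^*\to\mc L$ such that $\Theta(\kappa)_I=\Theta(\kappa|_I)$ for all $I$. Here $Q^*$ is the set of words on $Q$, and $\kappa|_I$ is the ordinary subword. Tails with $|Q|=1$ exist. Indeed, for each $g$, Ramsey's theorem gives a word of length $g$ in $\mc L$ whose restrictions depend only on their length, and we let $g\to\infty$ using K\"onig's lemma.

A \emph{germ} of length $n$ is a map $\xi\colon Q^*\to\mc L$, with $\xi(\kappa)$ of length $n+|\kappa|$, such that
\begin{itemize}
\item the restriction of $\xi(\kappa)$ to its last $|\kappa|$ strands is $\Theta(\kappa)$;
\item the restriction of $\xi(\kappa)$ to $[n]\cup(n+I)$ is $\xi(\kappa|_I)$, for all $I$.
\end{itemize}
So a germ is a word $\xi(\vn)$ with a coherent way of continuing it by strands of the tail. Let $\mc G_n$ be the set of germs of length $n$. Any finitely many germs are distinguished by their values at a single word $\kappa$. Hence Lemma~\ref{restriction}(4) gives
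\[|\mc G_n|\le d^n.\]

The group $B_n$ acts on $\mc G_n$ through the first $n$ letters. For $I\subseteq[n]$ and $b\in Q$ we define germs $\xi_I$ and $\xi b$ by
\[\xi_I(\kappa)=\xi(\kappa)_{I\cup(n+[|\kappa|])}\qquad\text{and}\qquad(\xi b)(\kappa)=\xi(b\kappa).\]
Lemma~\ref{restriction}(1)--(3) and Lemma~\ref{interchange} hold for germs, as one sees by applying them to all values. Also $\Gamma_\xi=\Gamma_{\xi(\vn)}$, so every orbit of germs is isomorphic to an orbit of recurrent words.

The map $\Theta$ is the only germ of length $0$. Call the tail \emph{reduced} if the germs $\Theta b$, for $b\in Q$, are distinct. In that case $|Q|\le d$. \emph{We fix a reduced tail with $|Q|$ maximal}, and regard $Q$ as a subset of $\mc G_1$. The \emph{type} of the $i$-th strand of a germ $\xi$ is $\xi_{\{i\}}\in\mc G_1$. If it lies in $Q$, the strand is \emph{coloured} and its type is its \emph{colour}. In a braid, the type of a strand changes only when it passes under another strand.

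\begin{lem}\label{last}
Let $b\in Q$.
\begin{enumerate}
\item There is $m\ge1$ such that $c_m$ fixes $\Theta(b^{m+1})$.
\item If the last strand of $\xi\in\mc G_n$ has colour $b$, then $\xi=\xi_{[n-1]}b$.
\end{enumerate}
In particular, a germ with only coloured strands is determined by its colours.
\begin{proof}
Move the $i$-th strand of $\Theta(b^{d+1})$ to the right end, under the others. The result is $\Theta(b^d)$ followed by one letter. So two indices $i<i'$ give the same word, and $\sigma_{i'-1}\cdots\sigma_i$ fixes $\Theta(b^{d+1})$. Restricting to $[i,i']$ proves (1).

For (2), the restriction of $\xi(b^m\kappa)$ to $J=[n,n+m]$ is $\Theta(b^{m+1})$. Lemma~\ref{interchange}, with $I$ the complement of $J$, gives $\xi(\kappa)=\xi_{[n-1]}(b\kappa)$.
\end{proof}
\end{lem}

\begin{lem}\label{bounded}
There is an integer $k$ such that no germ has more than $k$ uncoloured strands.
\begin{proof}
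Let $\kappa_0$ be a word listing the elements of $Q$. We first prove the following claim.

\smallskip
$(*)$ \emph{Let $x\in\mc G_1$. If for every $g$ the sequence of types of some germ contains $(\kappa_0x)^g$ as a subsequence, then $x\in Q$.}
\smallskip

Suppose $x\notin Q$ and put $Q'=Q\cup\{x\}$. Such a germ has $g$ successive groups of strands, each with one strand of every type in $Q'$. A set of $t$ groups and a word of length $t$ on $Q'$ select one strand from each of these groups. By restriction they give a word in $\mc L$. Ramsey's theorem provides arbitrarily many groups among which this word depends only on the word on $Q'$. K\"onig's lemma now yields a tail $\Theta'$ on $Q'$. By Lemma~\ref{last}(2), $\Theta'(y\kappa)=y(\kappa)$ for $y\in Q'$ and $\kappa\in Q^*$. So $\Theta'$ is reduced, contrary to the maximality of $|Q|$. This proves $(*)$.

Let $b,b'\in Q$. Apply $\sigma_1^{-1}$ to each displayed pair $bb'$ in the germ with colours $(\kappa_0bb')^g$. By $(*)$, the first strand of $\sigma_1^{-1}(\Theta bb')$ is coloured. It follows that an uncoloured strand stays uncoloured when it passes to the right under a coloured strand. Indeed, otherwise the two strands would form a germ $\Theta bb'$ after the crossing.

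Now suppose the lemma is false. Then for every $g$ there is a germ $\xi\in\mc G_g$ without coloured strands. In $\xi\kappa_0^g$ move the strands of $\xi$ to the right, under coloured strands only, until each copy of $\kappa_0$ is followed by one of them. They stay uncoloured, and the other strands keep their colours. As $\mc G_1$ is finite, this contradicts $(*)$.
\end{proof}
\end{lem}

The next lemma says that the coloured strands behave as the elements of a rack.

\begin{lem}\label{insertion}
\leavevmode
\begin{enumerate}
\item For each $y\in\mc G_1$ there is a permutation $\nu_y$ of $Q$ such that a strand of colour $b$ that passes under a strand of type $y$ gets the colour $\nu_y(b)$ if it moves to the left, and $\nu_y^{-1}(b)$ if it moves to the right.
\item Given $\xi\in\mc G_n$, $a\in Q$ and a position in $[n+1]$, exactly one germ has a strand of colour $a$ in this position and gives $\xi$ when this strand is deleted. We say that it is obtained by \emph{inserting} $a$ in $\xi$.
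\item Let $\Pi(\xi)$ be the group generated by the $\nu_y$, with $y$ the type of a strand of $\xi$. This group, the number of uncoloured strands, and the number of strands with colour in a given $\Pi(\xi)$-orbit are constant on the braid orbit of $\xi$.
\end{enumerate}
\begin{proof}
Let $\nu_y(b)$ be the type of the first strand of $\sigma_1^{-1}(yb)$. By Lemma~\ref{last}(2), this describes every passage of a strand of colour $b$ to the left under a strand of type $y$. Moving the last $k+1$ strands of $yb^{k+1}$ under $y$ shows that $\nu_y(b)\in Q$.

Suppose $\nu_y(b)=\nu_y(b')=a$, and let $c_m$ fix $\Theta(a^{m+1})$. In $yb(b')^m$ move the last $m+1$ strands under $y$. They all get the colour $a$, so $c_m$ fixes them. Moving them back, we see that $c_m$ fixes the germ $\Theta b(b')^m$. In $c_m$ the second strand passes over the first, so $b'=b$. Hence $\nu_y$ is a permutation.

To insert $a$ in $\xi$, form $\xi b$ and move the last strand to the required position, under the others. It arrives with colour $a$ for exactly one $b\in Q$. Call the result $\xi^+$, and let $\zeta$ be any germ as in (2). Insert in $\zeta$, by the same construction, $m$ strands of colour $a$ directly after the distinguished strand. These $m+1$ strands are fixed by $c_m$. By Lemma~\ref{interchange}, keeping only the first of them or only the second of them, together with the strands of $\xi$, gives the same germ. The first choice gives $\zeta$. The second gives $\xi^+$, because the inserted strands never crossed the distinguished one. This proves (2).

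By uniqueness, a pair of strands with types $(a,y)$ is $\sigma_1^{-1}(y\,\nu_y^{-1}(a))$. This completes (1). Consequently coloured strands stay coloured in any braid, and so uncoloured strands stay uncoloured. If $\sigma_1$ turns a pair with types $(x,y)$ into one with types $(y,x')$, then passing a coloured strand under both shows $\nu_x\nu_y=\nu_y\nu_{x'}$. Part (3) follows.
\end{proof}
\end{lem}

We say that some consecutive strands \emph{travel as a cable} in a braid if this braid is obtained from a smaller one by replacing one strand by these strands, running in parallel.

\begin{lem}\label{transparent}
There is $N\ge1$ with the following property. Call $N$ consecutive strands of one colour a \emph{block}. If a block of a germ $\xi$ travels as a cable in $\beta$, then it becomes a block of $\beta\xi$, and the restriction to the other strands changes by the braid that these strands form in $\beta$.
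\begin{proof}
For $a\in Q$ and $0\le p\le n$ define $T_{a,p}\colon\mc G_n\to\mc G_n$ as follows: insert $a$ after the $p$-th strand, move it to the left end over the other strands, and delete it. By Lemma~\ref{insertion}(2) the reverse procedure is inverse to this one, so $T_{a,p}$ is bijective. These maps commute with restriction to $I$, with $p$ replaced by $|I\cap[p]|$. A germ is determined by its types and its restriction to its at most $k$ uncoloured strands. So $N=(d^{k+1})!$ satisfies $T_{a,p}^N=\id$ for all $a$, $p$ and $n$.

When a block of colour $a$ is moved to the left end over $p$ strands, one strand at a time, the restriction to the other strands changes by $T_{a,p}^N$. Hence moving a block over other strands never changes this restriction. Moving it under other strands does not change it either, and all strands of the block then change their colour in the same way. The braid $\beta$ is a product of such moves and of crossings outside the block.
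\end{proof}
\end{lem}

In particular, we can \emph{push a block round a strand} of type $y$: the block travels over the intermediate strands, encircles this strand once, and returns. Its colour changes by $\nu_y^{\pm1}$, and nothing else changes.

Let $\Sigma$ be the set of all braid orbits of germs. For $a\in Q$, the map $\xi\mapsto\xi a^N$ induces a map $z_a\colon\Sigma\to\Sigma$. By Lemma~\ref{transparent} these maps commute, and inserting a block of colour $a$ in any other position has the same effect on the orbit.

\begin{lem}\label{cancel}
\leavevmode
\begin{enumerate}
\item For every $l\ge0$, the module $\bigoplus_{n\ge l}K[\mc G_n/B_{[l+1,n]}]$ is finitely generated over the polynomial ring $K[z_a:a\in Q]$.
\item There is $e\ge1$ such that each $z_a$ is injective on $z_a^e\Sigma$.
\end{enumerate}
\begin{proof}
If $n-l\ge k+|Q|N$, then $N$ of the last $n-l$ strands of a germ have the same colour $a$. Moving them to the right end, over the others, gives a germ $\xi a^N$. This proves (1). For $l=0$ we get a Noetherian module $K[\Sigma]$, on which the kernels of the powers of $z_a$ stabilize. This gives (2).
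\end{proof}
\end{lem}

Put $\ell=k+|Q|N$. A \emph{block germ} is a germ whose strands, apart from at most $\ell$ of them, are partitioned into blocks. The stabilizers of these germs are generated locally.

\begin{prop}\label{local}
There is $N_1$ such that for every block germ $q$ the group $\Gamma_q$ is generated by the subgroups $\Gamma_q\cap B_I$ with $|I|\le N_1$.
\begin{proof}
Put $u=(e+2)N$, $v=|Q|u$ and $N_1=\ell+5|Q|v+d+1$. We use induction on the length $n$ of $q$, and may assume $n>N_1$. Then the blocks of some colour $a$ contain at least $5v$ strands. Let $Z$ and $Z'$ be two of these blocks. Let $s\in B_{Z\cup Z'}$ interchange them by passing one over the other; it fixes $q$. Let $\Gamma^Z$ consist of the elements of $\Gamma_q$ in which $Z$ travels as a cable back to its own position. Let $H$ be the subgroup generated by $\Gamma^Z$ and $s$.

\smallskip
\emph{Step 1: $H=\Gamma_q$.} Let $C$ be the $\Pi(q)$-orbit of $a$, and let $q'$ lie in the braid orbit of $q$. A \emph{cluster} of $q'$ is a set $P$ of $u$ strands of one colour in $C$ whose span, the smallest interval containing $P$, has at most $v$ strands with colour in $C$. The first $N$ strands of $P$ form its \emph{head}. By Lemma~\ref{insertion}(3), we can divide $[n]$ into five intervals, each containing at least $v$ strands with colour in $C$. Each interval contains a cluster, and the span of a cluster meets at most two of the intervals. So the spans of any two clusters are both disjoint from the span of some third cluster.

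Call a braid $\beta$ \emph{adapted} to $P$ if $\beta q'=q$ and $\beta\pi_P^{-1}$ carries the first $N$ strands as a cable to $Z$. Any two braids adapted to $P$ lie in the same coset of $H\backslash B_n$.

Let $P$ and $P'$ be clusters with disjoint spans and colours $b$ and $b'$, with $P$ on the left. Put $\pi=\pi_{P\cup P'}$. The germ $\pi q'$ begins with $e+2$ blocks of colour $b$ and $e+2$ blocks of colour $b'$. Delete the two heads and call the result $\mu$. No type has disappeared, so $\Pi(\mu)=\Pi(q)$. By pushing the heads round strands of $\mu$ we can therefore give both the colour $a$. We can do the same with $e$ of the $e+1$ remaining blocks of $P$, using only strands outside these $e$ blocks. Hence the orbit of $\mu$ lies in $z_a^e\Sigma$, and $z_a^2$ maps it to the orbit of $q$.

The germ obtained from $q$ by deleting $Z$ and $Z'$ has the same two properties. By Lemma~\ref{cancel}(2), it lies in the orbit of $\mu$. So there is a braid $\beta$ with $\beta\pi q'=q$ that carries the heads of $P$ and $P'$ as cables to $Z$ and $Z'$: give the heads the colour $a$, move them to the left end, braid the other strands, and move the heads into place. Then $\beta\pi$ is adapted to $P$. Also $s\beta\pi$ is adapted to $P'$, because the first $u$ strands travel as a cable in $\pi\pi_{P'}^{-1}$.

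It follows that every cluster of $q'$ has an adapted braid, and that all these braids lie in one coset $\varphi(q')\in H\backslash B_n$. Given $i$, choose a cluster of $q'$ whose span avoids $i$ and $i+1$. It is also a cluster of $\sigma_iq'$. If $\beta$ is adapted to it in $\sigma_iq'$, then $\beta\sigma_i$ is adapted to it in $q'$. Thus $\varphi(q')=\varphi(\sigma_iq')\sigma_i$, and so $\varphi(q)=\varphi(q)\gamma$ for all $\gamma\in\Gamma_q$. As $\varphi(q)$ is a coset of $H$ in $\Gamma_q$, we get $H=\Gamma_q$.

\smallskip
\emph{Step 2: generators for $\Gamma^Z$.} Let $I^-$ be the complement of $Z$. Take $\delta\in\Gamma^Z$. By Lemma~\ref{transparent}, the braid formed by the strands $I^-$ in $\delta$ fixes $q_{I^-}$. So, after multiplying $\delta$ by an element of $\Gamma_q\cap B_{I^-}$, we may assume that this braid is trivial. Then $\delta$ lies in the kernel of the map forgetting the cable. This kernel is generated by the braids $t_i$, for $i\in I^-$, that push $Z$ round the $i$-th strand. It acts only on the colour of $Z$, and the action of $t_i$ depends, up to inversion, only on the type of the $i$-th strand.

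Choose $I_0\subseteq I^-$ with $|I_0|\le d$ representing all types of $q_{I^-}$. The stabilizer of $q$ in the kernel has coset representatives in $\langle t_i:i\in I_0\rangle$. By Schreier's lemma it is generated by elements lying in the groups $B_{Z\cup I_0\cup\{i\}}$, with $i\in I^-$.

Hence $\Gamma_q$ is generated by $\Gamma_q\cap B_{I^-}$ and subgroups $\Gamma_q\cap B_I$ with $|I|\le\max\{2N,N+d+1\}\le N_1$. The induction hypothesis applies to the block germ $q_{I^-}$.
\end{proof}
\end{prop}

So far we have only studied the limit. We now show that it reproduces the orbits $O_j$ themselves, although their words need not belong to $\mc L$.

\begin{prop}\label{comparison}
For all large $j$, the $B_{n_j}$-set $O_j$ is isomorphic to the orbit of a block germ.
\begin{proof}
Let $\kappa_1$ be the product of the words $a^N$, for $a\in Q$, in some order. We call a copy of $\kappa_1$ a \emph{round}. Put $N_2=N_1+\ell+(e+1)|Q|N$. Choose $h\ge N_2$ such that germs of length at most $N_2+\ell$ are determined by their values at $\kappa_1^h$.

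\smallskip
\emph{Step 1.} There is $h'\ge h$ with the following property. If a word in $\mc L$ consists of $n\le N_2+\ell$ strands followed by strands with restriction $\Theta(\kappa_1^{h'})$, then its prefix of length $n+h|\kappa_1|$ is $\xi(\kappa_1^h)$ for a germ $\xi$.

Otherwise K\"onig's lemma gives an infinite word, with all prefixes in $\mc L$, that consists of $n$ strands and infinitely many rounds, and whose prefix of this length is not of that form. Restrict it to the first $n$ strands and to some later strands that spell $\kappa\in Q^*$. By Lemmas~\ref{last}(1) and~\ref{interchange}, a chosen strand can be replaced by a later one with the same letter of $Q$, provided enough strands with this letter remain before the next chosen strand. Working from right to left, we can move any two choices that spell $\kappa$ to a common widely spaced choice. So the restriction depends only on $\kappa$ and defines a germ, a contradiction.

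\smallskip
\emph{Step 2: a block germ that agrees locally with a word of $O_j$.} Let $j$ be so large that the words of length at most $N_2+\ell+h'|\kappa_1|$ that occur in $O_j$ are exactly those in $\mc L$. Then there is $\omega\in O_j$ whose restriction to the set $T$ of its last $h'|\kappa_1|$ strands is $\Theta(\kappa_1^{h'})$. For $I$ disjoint from $T$ with $|I|\le N_2+\ell$, Step 1 attaches to $\omega_{I\cup T}$ a unique germ $\xi^I$. These germs are compatible with restriction. In particular, the strands outside $T$ have types, and at most $k$ of them are uncoloured.

Choose $\omega$ so that these strands begin with as many blocks as possible. Let $S$ be the interval between these blocks and $T$. No colour appears $N$ times in $S$, since otherwise we could move $N$ such strands to the left end of $S$, over the others, and create another block. So $|S|\le\ell$. Let $q$ be the block germ obtained from $\xi^S\kappa_1^{h'}$ by inserting in front the same sequence of blocks as in $\omega$. We claim that
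\begin{equation}\label{match}
\Gamma_q\cap B_I=\Gamma_\omega\cap B_I\qquad\text{whenever }|I|\le N_2.
\end{equation}
It suffices to show that $\omega$ and $q(\vn)$ have the same restriction to $I$. Put $I'=(I\setminus T)\cup S$. By Lemma~\ref{insertion}(2), $\xi^{I'}=q_{I'}$. So the two words have the same restriction to the union of $I'$ and the first $h$ rounds of $T$. Enlarge $I\cap T$ to a union of at most $h$ blocks of $T$. Passing one block over the other fixes $\Theta(a^{2N})$. Hence, as in Lemma~\ref{interchange}, in both words a chosen block can be replaced by an earlier block of $T$ of the same colour, if no chosen strand lies between them. This moves all chosen blocks into the first $h$ rounds, and proves \eqref{match}.

By Proposition~\ref{local} we obtain $\Gamma_q\subseteq\Gamma_\omega$.

\smallskip
\emph{Step 3: the reverse inclusion.} Let $\gamma\in\Gamma_\omega$ and $q'=\gamma q$. Then $\Gamma_{q'}\subseteq\Gamma_\omega$, and every braid that takes $q$ to $q'$ lies in $\Gamma_\omega$. We must show that $q'=q$.

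If $N+1$ strands have the same colour in $q'$, then $c_N$ fixes the restriction of $q'$ to them, by Lemma~\ref{transparent}. By \eqref{match} it fixes the corresponding restriction of $q$, so these strands have the same type in $q$. Each colour $b$ appears more than $\ell$ times in $q$. So more than $N$ of these strands have a common colour $\psi(b)$ in $q'$, and then all strands of colour $\psi(b)$ in $q'$ have colour $b$ in $q$. Thus $\psi$ is injective, and hence a permutation of $Q$. As $q$ and $q'$ have equally many uncoloured strands, they have the same coloured strands, and the colours of $q'$ are the images under $\psi$ of those of $q$.

Let $I$ be the last round. Choose $\beta\in B_I$, passing blocks over each other, such that $\beta q$ and $q'$ have the same colours on $I$. The restrictions of $q$ and $q'$ to the complement of $I$ contain $e$ blocks of each colour. So they lie in one orbit, by Lemma~\ref{cancel}(2). Hence $q'=\delta\beta q$ for a braid $\delta$ on that complement, and $\delta\beta$ fixes $\omega$. Since $\delta$ and $\beta$ act on disjoint sets of letters, $\beta$ fixes $\omega$. By \eqref{match} it fixes $q$, and therefore $\psi=\id$.

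Finally, let $J$ be the interval formed by $S$ and the first $e$ rounds. The germs $q$ and $q'$ are obtained from $q_J$ and $q'_J$ by inserting the same blocks on both sides. By Lemma~\ref{cancel}(2), $q_J$ and $q'_J$ lie in one orbit. So $q'=\delta'q$ for some $\delta'\in B_J$. Then $\delta'$ fixes $\omega$, and \eqref{match} gives $q'=q$.
\end{proof}
\end{prop}

We can now formulate the Hilbert basis theorem. An \emph{orbit of degree $n$} is a $B_n$-set isomorphic to a $B_n$-orbit in $Y_n$. There are finitely many isomorphism classes in each degree. Every $B_n$-orbit inside an orbit of degree $n'\ge n$ is an orbit of degree $n$. A \emph{morphism} $f\colon O\to O'$ between orbits of degrees $n\le n'$ is a $B_n$-equivariant map.

A \emph{system} is a functor $F$ from this category to finitely generated $K$-modules such that $F(\beta f)=F(f)$ for all $\beta\in B_{[n+1,n']}$. It is \emph{finitely generated} if, for every $O$ of large degree $n$, the module $F(O)$ is spanned by images from orbits of smaller degree. It is equivalent to use only the $B_{n-1}$-orbits inside $O$.

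For $l\ge0$ we have the system
\[E_l(O)=K[O/B_{[l+1,n]}],\]
which is zero in degrees $n<l$. For $u\in Y_l$ let $O^u$ be the set of points of $O$ fixed by $\Gamma_u\subseteq B_l$. These points correspond to the morphisms from the orbit of $u$ to $O$. Hence $P_u(O)=K[O^u/B_{[l+1,n]}]$ defines a subsystem of $E_l$, and every finitely generated system is a quotient of a finite direct sum of systems $P_u$.

\begin{thm}\label{noetherian}
For every finite solution $(X,r)$, each subsystem of a finitely generated system is finitely generated.
\begin{proof}
The property that all subsystems are finitely generated passes to finite direct sums and subquotients. So it suffices to consider a subsystem $F$ of $E_l$. Suppose there are orbits $O_j$, with degrees tending to infinity, such that $F(O_j)$ is not spanned by images from smaller degrees. Apply the construction above to this sequence.

The morphisms $\xi\mapsto\xi a^N$ make $\bigoplus_{O\in\Sigma}F(O)$ a submodule of the module $\bigoplus_{O\in\Sigma}E_l(O)$ over $K[z_a:a\in Q]$. The latter is Noetherian by Lemma~\ref{cancel}(1). So $F(O)$ is spanned by images from smaller degrees for all $O\in\Sigma$ of large degree. This contradicts Proposition~\ref{comparison}.
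\end{proof}
\end{thm}

The complex $\mc K$ has an analogue for systems. For $O$ of degree $n\ge p$ put
\[\mc K'_p(F)(O)=\bigoplus_{O''}F(O''),\]
where $O''$ runs over the $B_{n-p}$-orbits in $O$; for $n<p$ this module is zero. The differential is induced by $\partial$ on the last $p$ strands. This makes sense because each $\theta_j$ is a morphism from $O''$ to a $B_{n-p+1}$-orbit in $O$.

\begin{lem}\label{vanishing}
If $F$ is finitely generated and $p\ge0$, then $H_p(\mc K'(F)(O))=0$ for all $O$ of large degree.
\begin{proof}
Let $f\colon O\to O'$ be a morphism between degrees $n$ and $n'$. Let $\theta$ move the last $n'-n$ strands to the left, over the preceding $p$ strands. Then $\theta f$ maps each $B_{n-p}$-orbit in $O$ equivariantly to a $B_{n'-p}$-orbit in $O'$. This makes $\mc K'_p(F)$ a system. The differentials are maps of systems, since applying $\theta_j$ before or after $\theta f$ changes the result only by a braid on the strands $n-p+1,\dots,n'-p+1$.

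The functor $\mc K'_p$ is exact, and $\mc K'_p(E_l)(O)=K[O/B_{[l+1,n-p]}]$. Moving the last $n-l-p$ strands over the preceding $p$ strands gives an isomorphism $E_{l+p}\cong\mc K'_p(E_l)$. So $H_p(\mc K'(F))$ is a subquotient of a finite sum of systems $E_{l+p}$. It is finitely generated by the proof of Theorem~\ref{noetherian}.

Now let $n'=n+1$. The map $f$ itself sends $B_{n-p}$-orbits in $O$ to $B_{n-p}$-orbits in $O'$, and thus defines $\eta\colon\mc K'_p(F)(O)\to\mc K'_{p+1}(F)(O')$. As $\theta=\theta_{p+1}$, we have
\[\partial\eta-\eta\partial=(-1)^p\,\mc K'_p(F)(f).\]
So all morphisms that raise the degree by one act as zero on $H_p(\mc K'(F))$. A finitely generated system with this property vanishes in large degrees.
\end{proof}
\end{lem}

For $l\ge0$, map $\hB_m^+$ to $B_{l+m}^+$ by
\begin{equation}\label{annular}
\sigma_0\mapsto\sigma_l\cdots\sigma_1\sigma_1\cdots\sigma_l,\qquad\sigma_i\mapsto\sigma_{l+i}\quad(i\ge1),
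\end{equation}
with $\sigma_0\mapsto1$ if $l=0$. The image commutes with $B_l$, and $\nabla_m$ is sent to $\Delta_{l+m}^2\Delta_l^{-2}$. Call a system \emph{central} if $F(\beta f)=F(f)$ for every morphism $f$ between degrees $l$ and $l+m$ and every $\beta\in\hB_m$. Subsystems of central systems are central.

For $u\in Y_l$ and $O$ of degree $n$ put
\[\mc H_i^u(O)=H_i(\hB_{n-l};K[O^u])\qquad\text{and}\qquad\mc H_i(O)=H_i(B_n;K[O]),\]
with $\mc H_i^u(O)=0$ for $n<l$. These are central systems. Indeed, for a morphism between degrees $n$ and $n'$, the braids $\beta$ in question lie in the centralizer of $B_n$, and they are images of elements of $\hB_{n'-l}$ that centralize $\hB_{n-l}$. Such elements do not change the induced map on homology. Also $\mc H_0^u(O)=K[O^u/\hB_{n-l}]$. So every finitely generated central system is a quotient of a finite direct sum of systems $\mc H_0^u$.

\begin{prop}\label{homology}
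The systems $\mc H_i^u$ and $\mc H_i$ are finitely generated.
\begin{proof}
We use induction on $i$. Let $O$ have large degree $l+m$, and apply Lemma~\ref{spectral} to $\hB_m^+$ and $U=K[O^u]$. By \eqref{localization}, row $i'$ of the first page is $\mc K'(\mc H_{i'}^u)(O)$. By induction and Lemma~\ref{vanishing}, $E^2_{p,i'}=0$ for $i'<i$ and $p\le i+1$. Hence $E^2_{0,i}=E^\infty_{0,i}=0$. This says that $\mc H_i^u(O)$ is spanned by images from smaller degrees. The same proof, with braid monoids, applies to $\mc H_i$.
\end{proof}
\end{prop}

It remains to return to the structure algebra. For a system $F$ put
\[\widetilde F=\bigoplus_{w\in M}F(O_w).\]
A word $x$ of length $m$ defines the morphism $O_w\to O_{wx}$, $\omega\mapsto\varepsilon_{|w|+m}(\omega x)$. If $x$ is replaced by a word equal to it in $M$, this morphism changes by a braid on the last $m$ strands. By \eqref{eps}, $\widetilde F$ is therefore a graded right $R$-module. The functor $F\mapsto\widetilde F$ is exact. The complex $\mc K(\widetilde F)$ involves all words, whereas $\mc K'(F)$ involves only the recurrent ones. So a second induction is needed.

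\begin{prop}\label{modules}
Let $F$ be a finitely generated central system. Then each $H_p(\mc K(\widetilde F))$ is finitely generated over $K$, and the $R$-module $\widetilde F$ is of type $\FP_\infty$.
\begin{proof}
Let $u\in Y_l$, and let $D\subseteq X^l$ be the set of words fixed by $\Gamma_u\cap B_l^+$. This monoid contains a positive power of $\Delta_l^2$, and so it generates $\Gamma_u$. The set $D\times X^m$ consists of its fixed points in $X^{l+m}$. Hence $\hB_m^+$ acts on $D\times X^m$ through \eqref{annular}, and a power of $\nabla_m$ acts as $\varepsilon_{l+m}$. The image of this map is the union of the sets $O_w^u$ with $|w|=l+m$. By \eqref{localization} and \eqref{eps} we obtain
\begin{equation}\label{identify}
\widetilde{\mc H_i^u}\cong\bigoplus_mH_i(\hB_m^+;K[D\times X^m])\quad\text{and likewise}\quad\widetilde{\mc H_i}\cong\bigoplus_nH_i(B_n^+;K[X^n]),
\end{equation}
where $R$ acts on the right-hand sides by appending letters.

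We prove the first assertion by induction on $p$, for all $F$ at once. Apply Lemma~\ref{spectral} to $U=K[D\times X^m]$. The monoid $\hB_{m-p}^+$ does not touch the last $p$ letters. So, by \eqref{identify}, row $i$ of the first page is the component of length $l+m$ of $\mc K(\widetilde{\mc H_i^u})$. By Proposition~\ref{homology} and the induction hypothesis, $E^2_{p-i-1,i}=0$ for $1\le i<p$ when $m$ is large. For such $m>p$ we get $E^2_{p,0}=E^\infty_{p,0}=0$. Each component of given length is finitely generated over $K$, so the assertion in degree $p$ holds for $\mc H_0^u$.

For general $F$ choose an exact sequence $0\to F'\to P\to F\to0$, with $P$ a finite direct sum of systems $\mc H_0^u$. The system $F'$ is central, and it is finitely generated by Theorem~\ref{noetherian}. The exact sequence
\[H_p(\mc K(\widetilde P))\to H_p(\mc K(\widetilde F))\to H_{p-1}(\mc K(\widetilde{F'}))\]
completes the induction.

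In particular, as $R=\widetilde{\mc H_0}$, the graded left modules $L_i=H_i(\mc K(R))$ are finitely generated over $K$, and $L_0=K$. Consider the spectral sequence
\[E^2_{p,i}=\Tor_p^R(\widetilde F,L_i)\Longrightarrow H_{p+i}(\mc K(\widetilde F)).\]
Assume that $\Tor_j^R(\widetilde F,K)$ is finitely generated over $K$ for all $j<p$. Each $L_i$ has a finite filtration whose factors are annihilated by $R_{>0}$, so the same is true of $\Tor_j^R(\widetilde F,L_i)$. Thus $E^\infty_{p,0}$ and the targets of all differentials leaving position $(p,0)$ are finitely generated over $K$. Hence so is $E^2_{p,0}=\Tor_p^R(\widetilde F,K)$. By induction, $\widetilde F$ is of type $\FP_\infty$.
\end{proof}
\end{prop}

\begin{thm}\label{main}
Let $(X,r)$ be any finite set-theoretic solution of the Yang--Baxter equation, let $M=M(X,r)$, and let $K$ be a field or $\mathbb Z$. Then:
\begin{enumerate}
\item $\Tor_i^{K[M]}(K,K)$ is finitely generated over $K$ for every $i$.
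\item $K[M]$ has a resolution by finitely generated free $K[M]$-bimodules.
\item the monoid $M$ is of type $\FP_\infty$, on the left and on the right. In particular, all groups $H_i(M;\mathbb Z)$ are finitely generated.
\item for every $i$, the right $K[M]$-module $\bigoplus_nH_i(B_n^+;K[X^n])$ is of type $\FP_\infty$.
\end{enumerate}
\begin{proof}
For (1), apply Proposition~\ref{modules} to the system that is $K$ in degree $0$ and zero in all other degrees. Part (2) follows from (1), the isomorphism $\Tor_i^{R\otimes R^{\mathrm{op}}}(R,K)\cong\Tor_i^R(K,K)$ and the graded Nakayama lemma. A resolution as in (2) splits as a complex of one-sided modules. Taking $K=\mathbb Z$ and tensoring on either side with the module $\mathbb Z$ on which $M$ acts identically gives (3). Part (4) follows from Propositions~\ref{homology} and~\ref{modules} and from \eqref{identify}.
\end{proof}
\end{thm}

The following example, in the spirit of \cite{Sq87}, shows that the Yang--Baxter equation cannot be omitted.

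\begin{ex}\label{example}
Let $K$ be a field and
\[M=\langle a,b,t,x,y\mid xt=tx,\ yt=ty,\ ax=ay,\ xb=yb\rangle.\]
This monoid is defined by the involutive map on pairs that interchanges the two sides of each relation. It is also defined by the idempotent map that sends each left side to the right side. Let $R=K[M]$, and let $W$ be the span of the four relations. The minimal resolution of $K$ begins with $R\otimes W\to R\otimes V\to R$. Only the last relation involves $b$, so the kernel of the first map has the left annihilator of $x-y$ as a direct summand.

This left ideal is homogeneous for the gradings by length and by the number of letters $t$. It contains every $at^n$ and no power of $t$. Since $at^n$ is represented by only one word, none of the elements $at^n$ is generated by elements of smaller length in the ideal. So the ideal is not finitely generated, and $\Tor_3^R(K,K)$ is infinite-dimensional.
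\end{ex}

\begin{rem}
Our proof uses compactness, and it gives no explicit bound on the lengths in which $\Tor_i^{K[M]}(K,K)$ is non-zero. Theorem~\ref{main} shows that the obstruction of Anick and Squier to a finite Gr\"obner basis vanishes for every finite solution. It does not produce such a basis. Whether one always exists, on a suitable finite generating set, is not decided here.
\end{rem}

\end{document}
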